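\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{q}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{pf}[1][Proof]{\noindent #1: }{\hfill$\square$\par\medskip}
\def\G{\Gamma}\def\L{\Lambda}\def\C{\mathcal C}\def\N{\mathcal N}
\def\D{\mathcal D}\def\T{\mathcal T}\def\Z{\mathcal Z}
\def\Zp{{\mathbb Z_p}}\def\Qp{{\mathbb Q_p}}\def\Fp{{\mathbb F_p}}
\def\uG{\underline\Gamma}\def\uH{\underline H}\def\uL{\underline\Lambda}
\def\lp{\varprojlim}\def\li{\varinjlim}\def\hD{\widehat D}
\def\bj{\mathbf j}\def\bk{\mathbf k}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\BAR}{Bar}
\DeclareMathOperator{\Mor}{Mor}\DeclareMathOperator{\cd}{cd}
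\DeclareMathOperator{\vcd}{vcd}
\def\Dis{\mathrm{Dis}}\def\Ctr{\mathrm{Ctr}}\def\cts{\mathrm{cts}}
\def\md{\mathrm{mod}\,\Lambda}

\begin{document}

\title{Iwasawa descent and duality for all profinite groups,\\
and the classification of normic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vauclair attached to a normic system $A=(A_n)$ a morphism $\alpha_j$ from $R\lp A_n$ to the Iwasawa adjoint of the dual of $\li A_n$. He proved that its cone relates the defects of descent and codescent, when the Iwasawa algebra $\L$ is noetherian of finite global dimension and $A$ is bounded and of finite type. We prove a form of this theorem for every profinite group and every complex.

We then prove a converse. If $p^\infty$ divides the order of the group, this morphism classifies complexes of normic systems satisfying the double coset formula, up to those whose two limits vanish modulo $p$, and every morphism occurs. For a $p$-adic Lie group, the systems of finite type with finitely generated limits give exactly the bounded derived category of morphisms of finitely generated $\L$-modules.
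\end{abstract}

\noindent{\footnotesize AMS Classification 2020: 11R23, 11R34, 18G80, 20E18}

\tableofcontents

\section{Introduction}

Let $p$ be a prime and $F_\infty=\bigcup F_n$ a Galois extension of a number field, with group $\G$ and Iwasawa algebra $\L$. The class groups, the units or the Galois cohomology of the $F_n$ are linked by extension maps and norm maps, and form a \emph{normic system} $A=(A_n)$. Put
$$X_\infty=R\lp A_n,\qquad A_\infty=\li A_n,\qquad X_\infty^*=\RHom_\Zp(A_\infty,\Zp).$$
One tries to recover $A_n$ as the cohomology of $A_\infty$ (descent) or as the homology of $X_\infty$ (codescent). The two defects are complexes of normic systems, $C(j_A)$ and $C(k_A)$.

Vauclair's main theorem \cite[Thm.~4.6]{V} assumes that $\L$ is noetherian, that $\cd_p\G<\infty$, and that $A$ is a bounded complex with all $H^q(A_n)$ finitely generated over $\Zp$. It provides:

$(i)$ an isomorphism $C(j_A)\simeq C(j_{C(k_A)})$ and, if $X^*_\infty$ is finitely generated, a similar formula for $C(k_A)$ in terms of the bidual of $C(j_A)$;

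$(ii)$ a triangle $\alpha_j(A)$: $X_\infty\to\RHom_\L(X^*_\infty,\L)\to\Delta_j(A)$;

$(iii)$ a triangle $\alpha_k(A)$: $X^*_\infty\to\RHom_\L(X_\infty,\L)\to\Delta_k(A)$;

$(iv)$ a duality between these triangles, if $X_\infty$ is finitely generated.

\noindent Here $\Delta_j(A)$ is built from $C(j_A)$, and $\Delta_k(A)$ from $C(k_A)$.

\begin{q}\label{q1} For which groups and which systems do these statements hold?\end{q}

\begin{q}\label{q2} Which triangles occur as $\alpha_j(A)$, and how much of $A$ do they determine?\end{q}

The second question continues \cite[Questions 1.2 and 4.12]{V}, which ask what ties $X_\infty$ to $A_\infty$ and how large $\Delta_j(A)$ can be.

On the first question, the closest work is that of Trihan and Vauclair \cite[\S2]{TV}. They construct the codescent map without the finite type assumption, but keep that assumption, and those on $\L$, in their duality theorem. They suggest that, for cohomology complexes, codescent and perfectness may survive in infinite cohomological dimension. Around the second question, the two limits have been compared for particular systems: class groups \cite{LT,Ka}, even $K$-groups \cite{Li}, and certain systems of finite groups over $\mathbb Z_p^d$ \cite{LLTT}. We know of no general classification.

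Our answer to Question \ref{q1} has three parts. None of them uses noetherianity or finite generation.

\noindent - For every profinite group and every complex, $(i)$--$(iv)$ hold in a covariant form, provided that the (co)homology of unbounded complexes is computed by suitably totalized standard resolutions (Theorem \ref{chain}).

\noindent - With ordinary derived functors and continuous duals, $(ii)$ and $(iii)$ always hold, $(iv)$ holds if $\vcd_p\G<\infty$, and $(i)$ holds if $\cd_p\G<\infty$ (Theorem \ref{derived}). Thus $(iv)$ covers all compact $p$-adic Lie groups and the absolute Galois groups of number fields. Neither condition on $\G$ can be dropped (Proposition \ref{sharp}).

\noindent - For bounded complexes, ordinary descent and codescent are equivalent for every countably based $\G$ (Proposition \ref{equiv}). This confirms the suggestion of \cite{TV} for codescent, and for perfectness when $\G$ is pro-$p$.
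\medskip

Our main result answers Question \ref{q2}. Call $A$ \emph{negligible} if $p$ acts invertibly on $X_\infty$ and on $A_\infty$. A system of finite groups is negligible exactly when, for each $n$, both transition maps between $A_n$ and $A_m$ vanish for $m\gg n$.

\begin{thm}[see \ref{main} and \ref{finite}]\label{intro} Consider normic systems satisfying the double coset formula, which is automatic along a tower. Suppose that $p^\infty$ divides $\#\G$.

$(i)$ Their derived category, modulo negligible complexes, is equivalent to the $p$-completed derived category of triples formed by a contramodule, a discrete module and a comparison morphism. The equivalence sends $A$ to its two limits and the morphism underlying $\alpha_j$. If $\G$ has no element of order $p$, the double coset formula is not needed.

$(ii)$ If $\G$ is a $p$-adic Lie group, then $\alpha_j$ induces an equivalence
$$\frac{\{A\text{ bounded, of finite type},\ X_\infty,X_\infty^*\text{ finitely generated}\}}{\{A:\ X_\infty=X^*_\infty=0\}}\ \simeq\ D^b(\Mor(\md)),$$
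where $\Mor(\md)$ is the category of morphisms of finitely generated $\L$-modules.
\end{thm}

The condition $p^\infty\mid\#\G$ is necessary. In short, Vauclair's morphism is the only link between the two limits, and it is subject to no constraint.

The proofs rest on two ideas. The first is Positselski's correspondence between comodules and contramodules \cite{P1,P2}. Lemma \ref{standard} and the equivalence in Corollary \ref{PhiPsi} are instances of it (for field coefficients see \cite[Thm.~3.1]{P2}), and we include proofs over $\Zp$. The translation into Iwasawa adjoints follows \cite{Ja,V}. The second idea, which is the new ingredient, is that a complex can be shrunk so that its inverse limit disappears modulo $p$ while its direct limit is unchanged (Proposition \ref{shrink}). The passage from there to an equivalence is modelled on the triangles of recollements of \cite{IKM,JK}.

We give two applications.

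\noindent 1. Every bounded complex of finitely generated $\L$-modules is some $\Delta_j(A)$ (Corollary \ref{size}).

\noindent 2. The functional equation of \cite{LLTT} fails for a strongly controlled system over $\mathbb Z_p^2$, so its supplementary hypotheses cannot be omitted (Proposition \ref{example}).

An appendix treats the systems which do not satisfy the double coset formula.

\section{Preliminaries}

\subsection{Normic systems, discrete modules, contramodules}

Let $\G$ be any profinite group. Fix a basis $(\G_n)_{n\in N}$ of open normal subgroups which contains $\G_0=\G$ and is closed under intersections and products. One may take all open normal subgroups, as in \cite{V}, or a tower. Write $n\le m$ if $\G_n\supset\G_m$, and set
$$\G_{n\vee s}=\G_n\cap\G_s,\qquad \G_{n\wedge s}=\G_n\G_s,\qquad \L_n=\Zp[\G/\G_n],\qquad \L=\lp\L_n.$$
For $n\le m$ put $[m:n]=(\G_n:\G_m)$ and $\nu_{n,m}=\sum_{g\in\G_n/\G_m}g$. Let $v(n)$ be the $p$-adic valuation of $[n:0]$, so that $p^\infty\mid\#\G$ means that $v$ is unbounded. Unadorned tensor products are over $\Zp$.

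\begin{defn} A \emph{normic system} is a family of $\L_n$-modules $A_n$, with $\G$-maps $j_{n,m}:A_n\to A_m$ and $k_{m,n}:A_m\to A_n$ making it an inductive and a projective system, such that
$$j_{n,m}k_{m,n}=\nu_{n,m},\qquad k_{m,n}j_{n,m}=[m:n].$$
It is a \emph{Mackey system} if it satisfies the double coset formula
$$k_{s\vee n,n}\,j_{s,s\vee n}=j_{s\wedge n,n}\,k_{s,s\wedge n}\qquad(s,n\in N).$$
A complex $A$ is \emph{of finite type} if every $H^q(A_n)$ is finitely generated over $\Zp$.
\end{defn}

Unless specified, $\N$ denotes either the category of all normic systems or that of Mackey systems. Both are module categories over a small $\Zp$-linear category. In particular $A\mapsto A_n$ is represented by a projective object $P^{(n)}$, and these objects generate $\N$.

Let $\Dis$ be the category of $\Zp$-modules with a discrete action of $\G$. The exact functor $\li:\N\to\Dis$ has the right adjoint $\uG W=(W^{\G_n})_n$, and $\uG W$ is a Mackey system. Let $\C$ be the module of locally constant functions $\G\to\Zp$. It is free over $\Zp$ by N\"obeling's theorem \cite{No}. Put $\uL=\uG\C=(\L_n)_n$. For a $\Zp$-module $V$ we have $\uL\otimes V=\uG(\C\otimes V)$ and
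\begin{equation}\label{adj}
\begin{aligned}\Hom_\N(\uL\otimes V,A)&=\Hom_\Zp(V,\lp A),\\ \Hom_\N(A,\uL\otimes V)&=\Hom_\Zp(\li A,V).\end{aligned}
\end{equation}
The first bijection is evaluation at the elements $1\in\L_n$. Compatibility with $j$ is automatic there, since $jk=\nu$ and $k$ is surjective on $\uL$. The second is Frobenius reciprocity.

The first adjunction defines a monad on $\Zp$-modules,
$$V\mapsto V[[\G]]=\lp(\L_n\otimes V)=\Hom_\Zp(\C,V),$$
which is exact and commutes with products. Its algebras are called \emph{contramodules}. They form a locally presentable abelian category $\Ctr$, with projective generator $\L$. Kernels, cokernels and products are those of the underlying $\L$-modules. Profinite $\L$-modules are contramodules, and $V[[\G]]=\L\widehat\otimes V$ for profinite $V$.

The functor $\lp$ lifts to $\N\to\Ctr$. Its left adjoint $\uH$ sends $X$ to its system of coinvariants, the coequalizer of $\uL\otimes X[[\G]]\rightrightarrows\uL\otimes X$. By composition, $\Phi_0=\li\circ\,\uH$ is left adjoint to $\Psi_0=\lp\circ\,\uG=\Hom_\G(\C,-)$.

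An object of $\Dis$, $\N$ or $\Ctr$ is called \emph{induced} if it is a direct summand of some $\C\otimes V$, $\uL\otimes V$ or $V[[\G]]$ respectively. Injective discrete modules and projective contramodules are induced.

\begin{lem}\label{induced} The functors $\li$, $\uG$, $\lp$, $\uH$ preserve induced objects. The units and counits of the two adjunctions are isomorphisms on induced objects.\end{lem}

\begin{pf} We have $\uG(\C\otimes V)=\uL\otimes V=\uH(V[[\G]])$, the last equality by (\ref{adj}). The two limits of this system are $\C\otimes V$ and $V[[\G]]$.\end{pf}

\subsection{Derived functors and completion}\label{completion}

Complexes may be unbounded. In a Grothendieck category, such as $\Dis$ or $\N$, every complex has a K-injective resolution with injective terms. In a locally presentable abelian category with a projective generator, such as $\Ctr$ or $\N$, every complex has a K-projective resolution with projective terms. For both facts see \cite{PS}; we always use resolutions of this kind. They define $R\uG$, $R\lp$, $R\Psi_0$, $L\uH$ and $L\Phi_0$, and the adjunctions above pass to derived categories.

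Induced discrete modules are $\uG$-acyclic. Induced contramodules are $\uH$-acyclic, as one sees by resolving $V$ by free $\Zp$-modules.

For a $\Zp$-linear abelian category $\mathcal A$, let $\hD(\mathcal A)$ be the Verdier quotient of $D(\mathcal A)$ by the objects on which $p$ is invertible. Additive functors preserve these objects. Hence exact functors between derived categories descend to $\hD$, and so do adjunctions, with their units and counits.

Let $E\to\Zp$ be a two-term complex of free modules representing $\Qp/\Zp[-1]\to\Zp$. If $\mathcal A$ has exact products, the \emph{completion} of a complex $Y$ is $Y^\wedge=\Hom_\Zp(E,Y)$. Then $p$ is invertible on the cone of $Y\to Y^\wedge$, and an object on which $p$ is invertible has no nonzero morphism to $Y^\wedge$. So $\hD(\mathcal A)$ is identified with the full subcategory of complete objects of $D(\mathcal A)$. In our categories, a complex with profinite cohomology is complete.

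\subsection{Limits}

For a directed subset $N'\subset N$, consider the standard projective resolution $\mathcal R(N')$ of $\li_{N'}P^{(n)}$. In degree $-q$ it is the sum of the $P^{(n_0)}$ over all chains $n_0\le\dots\le n_q$ in $N'$. Since $\li_N P^{(n)}$ represents $\lp$, the complex of $\Zp$-modules underlying $R\lp A$ is $\Hom_\N(\mathcal R(N),A)$. This is the usual derived limit of the projective system $(A_n)$, whichever category $\N$ is used.

Call $A$ \emph{adapted} if $\lp A\to R\lp A$ is an isomorphism. K-injective complexes are adapted, and so is the cone of a morphism of adapted complexes.

\begin{lem}\label{limits} Let $A$ be a complex of $\N$.

$(i)$ Suppose that for every $n$ there is $m(n)\ge n$ with $k_{m(n),n}=0$, or that $A_n$ is acyclic for all $n$ above some $n_0$. Then $R\lp A=0$.

$(ii)$ If the terms of $A$ are induced, then $A$ is adapted.\end{lem}

\begin{pf} $(i)$ In the first case put $\phi(n)=\bigvee_{s\le n}m(s)$, a finite join. In the second put $\phi(n)=n\vee n_0$. Then $\phi$ is monotone and $\phi(n)\ge n$. Let $\mathcal R^\phi$ be the standard complex of the system $(P^{(\phi(n))})_n$. The natural composite $\mathcal R(N)\to\mathcal R^\phi\to\mathcal R(N)$ lifts the identity of $\li P^{(n)}$, so it is homotopic to the identity. Thus the identity of $R\lp A_n$ factors through the map $R\lp A_{\phi(n)}\to R\lp A_n$ given by the $k_{\phi(n),n}$. This map is zero in both cases.

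$(ii)$ Let $Q(N')$ be the cone of $\lp_{N'}A\to\Hom_\N(\mathcal R(N'),A)$. We show that it is acyclic by induction on the cardinality of $N'$. A finite $N'$ has a largest element, and the claim is clear. An infinite $N'$ is the union of a continuous well-ordered chain of directed subsets $N_\beta$ of smaller cardinality (Iwamura's lemma). Then $Q(N')$ is the limit of the continuous tower of acyclic complexes $Q(N_\beta)$.

Such a limit is acyclic if the transition maps are surjective. On the $\Hom$ terms they are projections. On the other terms, $\lp_{N_\beta}\L_n\otimes V$ is the module of $V$-valued distributions on $\G/\bigcap_{n\in N_\beta}\G_n$. Surjectivity follows because a surjection of profinite groups has a continuous section.\end{pf}

By \ref{induced} and \ref{limits} $(ii)$ we have $\li R\uG\simeq\mathrm{id}$ and $R\lp L\uH\simeq\mathrm{id}$. So \emph{$R\uG$ and $L\uH$ are fully faithful, for every $\G$}.

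\section{Adjunction and duality}

\subsection{Arbitrary groups}

A discrete module $W$ has the standard resolution $(\C^{\otimes(q+1)}\otimes W)_{q\ge0}$. A contramodule $X$ has the bar resolution, whose $q$-th term is obtained by applying $(-)[[\G]]$ to $X$ a total of $q+1$ times. For complexes, let $\Omega W$ be the total complex of the first, formed with \emph{direct sums}. Let $\BAR X$ be the total complex of the second, formed with \emph{products}. Both have induced terms. Put
$$\Psi=\Psi_0\circ\Omega,\qquad \Phi=\Phi_0\circ\BAR.$$
The complex $\uG\Omega W$ represents $R\uG W$ if $W$ is bounded below, and $\uH\BAR X$ represents $L\uH X$ if $X$ is bounded above. For a profinite module $X$, the latter computes the continuous homology of the $\G_n$.

\begin{lem}\label{standard} The maps $W\to\Omega W$ and $\BAR X\to X$ are quasi-isomorphisms. They are homotopy equivalences when the given complex has induced terms.\end{lem}

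\begin{pf} The augmented standard resolutions have $\Zp$-linear contractions which are natural in the module. These commute with the differential of $W$ or $X$, which gives the first claim.

The augmented resolution of an induced object is contractible in $\Dis$ or $\Ctr$ itself, as for any resolution defined by a monad or comonad. Choose a contraction for each term. On the augmented total complex we obtain $h$ with $dh+hd=1+u$. The chain map $u$ lowers $q$ by one for $\Omega$, and raises it by one for $\BAR$. The series $\sum(-u)^i$ therefore makes sense on the direct sum in the first case and on the product in the second. So $1+u$ is invertible and null-homotopic, and the complex is contractible.\end{pf}

Let $J$ be a K-injective resolution of $W\in D(\Dis)$, and $J_t$ its torsion subcomplex. Let $^\vee$ denote the Pontryagin dual, and put $W^*=(J_t)^\vee[-1]$. Since $J_t$ is K-injective among torsion discrete modules, $W^*$ is a K-projective complex of profinite right $\L$-modules. The terms of $J$ are divisible, so those of $J/J_t$ are uniquely divisible, and $W^*$ represents $\RHom_\Zp(W,\Zp)$. We write $\RHom_\cts$ for derived homomorphisms of profinite $\L$-modules.

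\begin{prop}\label{duals} There are functorial $\L$-linear isomorphisms
$$(R\Psi_0W)^\wedge\simeq\RHom_\cts(W^*,\L),\qquad (L\Phi_0X)^*\simeq\RHom_\Ctr(X,\L).$$\end{prop}

\begin{pf} We have $\L^\vee=\C\otimes\Qp/\Zp$. Hence
\begin{align*}\RHom_\cts(W^*,\L)&=\Hom_\G(\C\otimes\Qp/\Zp[-1],J)\\ &\simeq\Hom_\G(\C\otimes E,J)=(\Psi_0J)^\wedge.\end{align*}
Next let $P\to X$ be a K-projective resolution and $I=[\Qp\to\Qp/\Zp]$. By (\ref{adj}),
$$\Hom_\Zp(\Phi_0P,I)=\Hom_\N(\uH P,\uL\otimes I)=\Hom_\Ctr(P,I[[\G]]).$$
As the monad is exact, $I[[\G]]$ is a resolution of $\L$.\end{pf}

\subsection{Groups of finite virtual dimension}

In this subsection we assume $\vcd_p\G<\infty$, and fix $n_0$ with $d=\cd_p\G_{n_0}<\infty$.

\begin{prop}\label{acyclic} For a complex $D$ of induced systems, the following are equivalent:

$(a)$ $\li D$ is acyclic;

$(b)$ $D_n$ is acyclic for all $n\ge n_0$;

$(c)$ $\lp D$ is acyclic.\end{prop}

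\begin{pf} Put $M=\li D$, so that $D_n=M^{\G_n}=\Hom_\G(\L_n,M)$. Clearly $(b)$ implies $(a)$, and it implies $(c)$ by \ref{limits}.

Assume $(a)$, and let $Z^i$ be the cocycles of $M$. Then $H^1(\G_n,Z^i)=H^{d+2}(\G_n,Z^{i-d-1})=0$ for $n\ge n_0$. This gives $(b)$.

Assume $(c)$, and let $n\ge n_0$. For a free $\Zp$-module $V$, the complex $\Hom_\G(\C\otimes V,M)=\Hom_\Zp(V,\lp D)$ is acyclic. Also, each $\Hom_\G(-,M^i)$ is exact on $\Zp$-split sequences. It therefore suffices to give $\L_n$ a finite $\Zp$-split resolution by summands of such modules $\C\otimes V$.

Let $Q$ be $\Qp$ or $\Qp/\Zp$. If a discrete module $Y$ is finitely generated over $\Zp$, then $\Ext^i_{\G_n}(Y,Q)=H^i(\G_n,\Hom_\Zp(Y,Q))=0$ for $i>d$. By Baer's criterion, $Q$ has injective dimension at most $d$ as a discrete $\G_n$-module. So $\Zp$ has injective dimension at most $d+1$, and Shapiro's lemma gives $\Ext_\G^{d+2}(-,\L_n)=0$.

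Let $Y^q$ be the cocycles of $\Omega\L_n$. This resolution is $\Zp$-split with terms of the required form, so the $Y^q$ are $\Zp$-free. Since $\Ext^i_\G(Y^q,\C\otimes V)=\Ext^i_\Zp(Y^q,V)=0$ for $i>0$, dimension shifting gives
$$\Ext^1_\G(Y^{d+2},Y^{d+1})=\Ext_\G^{d+2}(Y^{d+2},\L_n)=0.$$
Thus $Y^{d+1}$ is a summand of the term of degree $d+1$, and we truncate there.\end{pf}

\begin{cor}\label{PhiPsi} For all complexes $W$ and $X$, the maps $\uG\Omega W\to R\uG W$ and $L\uH X\to\uH\BAR X$ are isomorphisms at the levels $n\ge n_0$, hence on both limits. The functors $\Psi\simeq R\Psi_0$ and $\Phi\simeq L\Phi_0$ are inverse equivalences between $D(\Dis)$ and $D(\Ctr)$.\end{cor}

\begin{pf} Take resolutions $\Omega W\to J$ and $P\to\BAR X$. Apply \ref{acyclic} to the cones of $\uG\Omega W\to\uG J$ and $\uH P\to\uH\BAR X$, which satisfy $(a)$ and $(c)$ respectively. Finally, \ref{induced} and \ref{standard} give quasi-isomorphisms $X\leftarrow\BAR X\to\Psi\Phi X$ and $W\to\Omega W\leftarrow\Phi\Psi W$.\end{pf}

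\section{Descent and codescent}

\subsection{The triangles at the level of complexes}

For a complex $A$ of $\N$, put $SA=\uG\Omega(\li A)$ and $TA=\uH\BAR(\lp A)$. The adjunctions give chain maps $j_A:A\to SA$ and $k_A:TA\to A$. Their mapping cones define functorial triangles $j(A)$ and $k(A)$.

\begin{thm}\label{chain} Let $\G$ be any profinite group and $A$ any complex of $\N$.

$(i)$ The natural maps $C(j_A)\to C(j_{C(k_A)})$ and $C(k_{C(j_A)})[-1]\to C(k_A)$ are homotopy equivalences.

$(ii)$ There is a functorial distinguished triangle of contramodules
$$a_j(A)=\big(\lp A\to\Psi(\li A)\to\lp C(j_A)\to\lp A[1]\big).$$

$(iii)$ There is a functorial distinguished triangle of discrete modules
$$a_k(A)=\big(\Phi(\lp A)\to\li A\to\li C(k_A)\to\Phi(\lp A)[1]\big).$$

$(iv)$ Functorially in $A$, we have $a_j(A)\simeq\Psi(a_k(A))$ in $D(\Ctr)$ and $a_k(A)\simeq\Phi(a_j(A))$ in $D(\Dis)$.\end{thm}

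\begin{pf} All the functors involved commute with mapping cones. For $(ii)$ and $(iii)$ take $\lp j(A)$ and $\li k(A)$.

The complexes $SA$ and $TA$ have induced terms. By \ref{induced} and \ref{standard}, $j_{TA}$ and $k_{SA}$ are homotopy equivalences. Now $(i)$ follows from the triangles
$$C(j_{TA})\to C(j_A)\to C(j_{C(k_A)}),\qquad C(k_A)\to C(k_{SA})\to C(k_{C(j_A)}).$$

For $(iv)$, naturality gives $S(k_A)\,j_{TA}=j_Ak_A=k_{SA}\,T(j_A)$. We get morphisms of arrows
$$(A\to SA)\xleftarrow{\,(k_A,1)\,}(TA\to SA)\xrightarrow{\,(j_{TA},1)\,}(STA\to SA),$$
$$(TA\to A)\xrightarrow{\,(1,j_A)\,}(TA\to SA)\xleftarrow{\,(1,k_{SA})\,}(TA\to TSA).$$
Apply $\lp$ to the first line and $\li$ to the second. By \ref{standard}, all four morphisms become quasi-isomorphisms. The outer arrows become the first arrows of $a_j(A)$ and $\Psi(a_k(A))$, respectively of $a_k(A)$ and $\Phi(a_j(A))$. Taking cones finishes the proof.\end{pf}

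\subsection{The triangles in the derived category}

For $A\in D(\N)$ put $X_\infty=R\lp A$, $A_\infty=\li A$ and $X_\infty^*=(A_\infty)^*$. Consider the unit $\bj_A:A\to R\uG A_\infty$ and the counit $\bk_A:L\uH X_\infty\to A$. Because $R\uG$ and $L\uH$ are fully faithful, these extend to triangles $\bj(A)$ and $\bk(A)$ which are unique up to unique isomorphism, hence functorial.

If $A$ is bounded and adapted, then $j(A)$ and $k(A)$ represent $\bj(A)$ and $\bk(A)$, whatever $\G$ is. Every $A\in D^b(\N)$ with $X_\infty$ bounded has such a representative, namely a truncated injective resolution. This applies if $A$ is of finite type or if $N$ is countable. In these cases Theorem \ref{chain} is a statement about the usual defects.

\begin{thm}\label{derived} Let $A$ be any object of $D(\N)$.

$(i)$ If $\cd_p\G<\infty$, then functorially $C(\bj_A)\simeq C(\bj_{C(\bk_A)})$ and $C(\bk_A)\simeq C(\bk_{C(\bj_A)})[-1]$.

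$(ii)$ With $\Delta_j(A)=(R\lp C(\bj_A))^\wedge$, there is a functorial distinguished triangle
$$\alpha_j(A)=\big(X_\infty^\wedge\to\RHom_\cts(X^*_\infty,\L)\to\Delta_j(A)\to X_\infty^\wedge[1]\big).$$

$(iii)$ With $\Delta_k(A)=(\li C(\bk_A))^*[1]$, there is a functorial distinguished triangle
$$\alpha_k(A)=\big(X^*_\infty\to\RHom_\Ctr(X_\infty,\L)\to\Delta_k(A)\to X^*_\infty[1]\big).$$

$(iv)$ If $\vcd_p\G<\infty$, then functorially
$$\alpha_j(A)\simeq\RHom_\cts(\alpha_k(A),\L),\qquad \alpha_k(A)\simeq\RHom_\Ctr(\alpha_j(A),\L).$$\end{thm}

\begin{pf} For $(ii)$ and $(iii)$, apply \ref{duals} to $(R\lp\bj(A))^\wedge$ and $(\li\bk(A))^*$. In particular $\alpha_k(A)$ is a triangle of complexes of profinite modules.

Now assume $\vcd_p\G<\infty$ and take $A$ K-injective. Then $A$, $C(j_A)$ and $C(k_A)$ are adapted, by \ref{limits} $(ii)$. The maps of \ref{PhiPsi} extend to morphisms of triangles $j(A)\to\bj(A)$ and $\bk(A)\to k(A)$. The extensions are unique by adjunction, since $\li C(j_A)$ and $R\lp C(k_A)$ are acyclic. By \ref{PhiPsi} they are isomorphisms on both limits, and they are isomorphisms if $\cd_p\G<\infty$. The same holds with $C(j_A)$ or $C(k_A)$ in place of $A$.

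So $(i)$ follows from \ref{chain} $(i)$. For $(iv)$, complete the first isomorphism of \ref{chain} $(iv)$, dualize the second, and use \ref{duals}. Completing the source does not affect $\RHom_\Ctr(-,\L)$, because $\L$ is complete.\end{pf}

\begin{rem}\rm Assume all the finiteness hypotheses of \cite[Thm.~4.6]{V}. Then $X_\infty$ and $X^*_\infty$ have resolutions by finite free modules, so our coinvariants and duals are the abstract ones. The bidual of $C(\bj_A)$ is its completion \cite[Lemma 2.12, Remark 4.4]{V}. We thus recover that theorem, completing the second formula of $(i)$.

Without finite generation, continuous and abstract duals differ, and $(iv)$ is false for abstract ones. For example, take $\G=\Zp$ and $A_n=\mathbb F_p^n$ with trivial action, $j=0$ and $k$ the projections. Then $X_\infty=\mathbb F_p^{\mathbb N}$ is not its own abstract bidual.\end{rem}

\begin{prop}\label{sharp} $(i)$ If $\G$ has an element of order $p$, the conclusion of \ref{derived} $(i)$ fails for some system of finite groups.

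$(ii)$ For $\G=(\mathbb Z/p)^{\mathbb N}$, the conclusion of \ref{derived} $(iv)$ fails for some system of finite groups.\end{prop}

\begin{pf} $(i)$ Let $U\subset\G$ have order $p$. Put $X=\Fp[[\G/U]]$, $A=\uH X$ and $D=L\uH X$. Then $H^{-q}(D_0)=H_q(U,\Fp)\ne0$ for all $q\ge0$. When $\G_n\cap U=1$, the cohomology of $D_n$ lies in degree $0$, so $R\uG(\li D)$ is bounded below. Hence $C(\bj_D)$ is not bounded below, and neither is $C(\bj_{C(\bk_A)})$. But $C(\bj_A)$ is.

$(ii)$ Take $A=\uH\Fp$, so that $X_\infty=\Fp$ and $A_\infty=0$. For $m>n$, the group $\G_m$ is a direct factor of $\G_n$, so $H_q(\G_m,\Fp)\to H_q(\G_n,\Fp)$ is injective. Its composite with the transfer is $[m:n]=0$, so the transfer vanishes. Hence $L\Phi_0X_\infty=0$ and $\alpha_k(A)=0$, whereas $\alpha_j(A)\ne0$.\end{pf}

A group of finite virtual $p$-dimension with no element of order $p$ has finite $p$-dimension \cite{Se}. So, among groups with $\vcd_p\G<\infty$, the hypothesis of \ref{derived} $(i)$ is necessary and sufficient. Its main consequence, \cite[Cor.~4.7]{V}, nevertheless survives in infinite dimension.

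\begin{prop}\label{equiv} Suppose $N$ is countable, and let $A\in D^b(\N)$. Then $C(\bj_A)=0$ if and only if $C(\bk_A)=0$. If this holds, $\G$ is pro-$p$ and $A$ is of finite type, then $X_\infty$ and $X^*_\infty$ are perfect.\end{prop}

\begin{pf} For $n\le m$ put $U_m=\G_n/\G_m$ and consider
$$\Zp\otimes^L_{\Zp[U_m]}A_m\xrightarrow{\ \kappa\ }A_n\xrightarrow{\ \iota\ }R\G(U_m,A_m).$$
The composite is the norm map. Its cone computes the Tate cohomology of $A_m$, which up to a shift is that of a single module. If $\iota$ or $\kappa$ is an isomorphism, this cohomology vanishes in all large degrees or in all very negative degrees. By \cite[Thm.~1.1]{BCR}, the Tate cohomology of any module over a finite group vanishes identically once it vanishes in sufficiently many consecutive degrees. Hence $\iota$ is an isomorphism if and only if $\kappa$ is.

All the $\iota$ are isomorphisms if and only if $C(\bj_A)=0$, by Hochschild--Serre and passage to the limit. For an object $L\uH X$, all the $\kappa$ are isomorphisms, because $(\uH P)_m$ is K-projective over $\L_m$ when $P$ is K-projective.

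Conversely, suppose all the $\kappa$ are isomorphisms for $A$. Then the same holds for $C=C(\bk_A)$. We have $R\lp C=0$, and we may assume that $C$ lies in degrees $\le b$, since $R\lp$ has dimension at most one. Fix $n$, and let $E_m$ be the total bar complex with columns $\Zp[U_m^q]\otimes C_m$. Then $C_n\simeq R\lp_mE_m$. Each column has derived limit
$$R\lp_{m'}\big(\Zp[U_{m'}^q]\otimes R\lp_mC_m\big)=0.$$
The quotient of $E_m$ by the columns $q\le r$ lies in degrees $<b-r$. So $C_n$ has cohomology only in degrees $\le b-r$. As $r$ is arbitrary, $C=0$.

For the last claim, take a minimal resolution of $X^*_\infty$ by free profinite modules. Up to a shift, its reduction modulo the maximal ideal of $\L$ is dual to $\RHom_\G(\Fp,A_\infty)=\RHom_\Zp(\Fp,A_0)$, which has finite total cohomology. So $X_\infty^*$ is perfect, and so is $X_\infty$ by \ref{derived} $(ii)$.\end{pf}

\section{Recovering a normic system from its limits}

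\subsection{Shrinking a system}

\begin{prop}\label{shrink} Suppose $p^\infty\mid\#\G$. Suppose also that $\N$ is the category of Mackey systems, or that $\G$ has no element of order $p$.

$(i)$ Every $A\in D(\N)$ receives a morphism $K\to A$ such that $\li K\to\li A$ is an isomorphism and $p$ is invertible on $R\lp K$.

$(ii)$ In the Mackey case, if $N$ is countable and $A$ is of finite type, then $K$ can be chosen of finite type.\end{prop}

We use the following form of Yoshida's theorem \cite{Yo}.

\begin{lem}\label{yoshida} In the category of Mackey systems, $P^{(n)}=\uG(\L_n)$.\end{lem}

\begin{pf} For $x\in A_n$ put $x_s=j_{s\wedge n,s}k_{n,s\wedge n}x=k_{s\vee n,s}j_{n,s\vee n}x$. This element is fixed by $\G_{s\wedge n}$. For $s\le t$, the two expressions give respectively
$$j_{s,t}x_s=\nu_{s\wedge n,t\wedge n}\,x_t,\qquad k_{t,s}x_t=[t\vee n:s\vee n]\,x_s.$$
When $A=\uG(\L_n)$ and $x=1$, the element $1_s=\nu_{s\wedge n,n}$ is a basis of $\L_n^{\G_s}$ over $\L_{s\wedge n}$. So $1_s\mapsto x_s$ defines the unique morphism sending $1$ to $x$.\end{pf}

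\begin{pf}[Proof of \ref{shrink}] We first treat Mackey systems. Replace $A$ by a complex of projectives. By \ref{yoshida}, $A=\uG M$ for a complex $M$ of torsion-free discrete modules. Choose a cofinal subset $N'\subset N$ and define
\begin{equation}\label{K}
K_s=\sum_{n\in N'}p^{\,b(s,n)}M^{\G_s\G_n}\subset A_s,\qquad b(s,n)=\max\big(0,\,2v(n)-v(s\vee n)\big).
\end{equation}
Each $K_s$ is a $\G$-stable subcomplex.

\emph{$K$ is a subsystem.} Let $s\le t$. Since $b(t,n)\le b(s,n)$, we have $K_s\subset K_t$. The surjection $\G_s/\G_t\to\G_s\G_n/\G_t\G_n$ has a kernel of order $[t\vee n:s\vee n]$. So on $M^{\G_t\G_n}$ the map $k_{t,s}$ is this integer times the trace to $M^{\G_s\G_n}$. Therefore $k_{t,s}$ sends the $n$-th summand of $K_t$ into $p^cM^{\G_s\G_n}$, where
$$c=b(t,n)+v(t\vee n)-v(s\vee n)=\max\big(v(t\vee n),2v(n)\big)-v(s\vee n).$$
As $c\ge b(s,n)$, we get $k_{t,s}K_t\subset K_s$.

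\emph{The direct limit.} If $n\in N'$, $s\ge n$ and $v(s)\ge2v(n)$, then $M^{\G_n}\subset K_s$. Since $v$ is unbounded, $\li K=M$.

\emph{The inverse limit.} From $v(s\vee n)\le v(s)+v(n)$ we get
$$c\ge\max\big(v(t)-v(n),\,v(n)\big)-v(s)\ge\tfrac12v(t)-v(s),$$
a bound independent of $n$. Fix $s$, and choose $n_1\ge s$ in $N'$. Then $K_s\supset p^{v(n_1)}A_s$. Hence $k_{t,s}K_t\subset pK_s$ whenever $t\ge s$ and $v(t)\ge2(v(s)+v(n_1)+1)$. By \ref{limits} $(i)$, $R\lp K/pK=0$. As $K$ is torsion-free, this proves $(i)$.

\emph{Finite type.} Take for $N'$ a chain $n_1\le n_2\le\cdots$, and fix $s$. The complexes $M_i=A_{s\wedge n_i}$ increase, and equal $A_s$ for large $i$. Put $M_0=0$. The quotients $M_i/M_{i-1}$ are torsion-free. The exponents $b_i=b(s,n_i)$ are nondecreasing, because $2v(n)-v(s\vee n)=v(n)+v(s\wedge n)-v(s)$.

Let $K^{(i)}=\sum_{l\le i}p^{b_l}M_l$. Then $p^{b_i}M_{i-1}\subset K^{(i-1)}\subset M_{i-1}$, so $K^{(i-1)}\cap p^{b_i}M_i=p^{b_i}M_{i-1}$. Thus $K^{(i)}/K^{(i-1)}\cong M_i/M_{i-1}$ as complexes. These finitely many nonzero quotients have finitely generated cohomology in each degree, and so does $K_s$. This proves $(ii)$.

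Finally, let $\N$ consist of all normic systems, and let $\G$ have no element of order $p$. Let $A/Z(A)$ be the largest Mackey quotient of $A$, taken termwise. By Lemma \ref{junk} and \ref{limits} $(i)$, both $\li Z(A)$ and $R\lp Z(A)$ vanish. Apply the Mackey case to $A/Z(A)$, and take the homotopy pullback along $A\to A/Z(A)$.\end{pf}

\subsection{A criterion for an equivalence}

\begin{lem}\label{formal} Let $\Theta:\D\to\D'$, $x:\D'\to\mathcal X$ and $w:\D'\to\mathcal W$ be exact functors of triangulated categories. Assume:

$(a)$ $x\Theta$ and $x$ have fully faithful left adjoints $\lambda$ and $\lambda'$, and $\Theta\lambda$ takes values in the essential image of $\lambda'$;

$(b)$ $w\Theta$ and $w$ have fully faithful right adjoints $\rho$ and $\rho'$, and $\Theta\rho$ takes values in the essential image of $\rho'$;

$(c)$ $\Hom(U,V)=0$ whenever $xU=0$ and $wV=0$;

$(d)$ every $A\in\D$ receives a morphism $K\to A$ which $w\Theta$ makes invertible, with $x\Theta K=0$.

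\noindent Then $\ker\Theta=\ker x\Theta\cap\ker w\Theta$, and $\Theta$ induces an equivalence $\D/\ker\Theta\simeq\D'$.\end{lem}

\begin{pf} By $(c)$, an object killed by both $x$ and $w$ is zero. This gives the kernel, and shows that $x$ and $w$ together detect isomorphisms.

We next compare $\Hom(A,B)$ in the quotient with $\Hom(\Theta A,\Theta B)$. If $A$ is in the image of $\lambda$, then $(a)$ identifies both $\Hom_\D(A,B)$ and $\Hom(\Theta A,\Theta B)$ with $\Hom(x\Theta A,x\Theta B)$. In particular $A$ has no nonzero morphism to $\ker\Theta$, so $\Hom_\D(A,B)$ is unchanged in the quotient. The comparison map is thus bijective. By $(b)$, the same holds if $B$ is in the image of $\rho$.

Using the cones of $\lambda x\Theta A\to A$ and $B\to\rho w\Theta B$ and the five lemma, we may now assume $x\Theta A=0$ and $w\Theta B=0$. Then $\Hom(\Theta A,\Theta B)=0$ by $(c)$. A morphism in the quotient is a roof $A\leftarrow A'\xrightarrow{f}B$, with $x\Theta A'=0$. Apply $(d)$ to the fibre of $f$. We obtain $g:K\to A'$ with $fg=0$, and both $x\Theta g$ and $w\Theta g$ are isomorphisms. So $g$ is invertible in the quotient, and $f$ vanishes there. This proves full faithfulness.

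The essential image is therefore triangulated, and it contains the image of $\rho'$ by $(b)$. It remains to show that it contains every $V$ with $wV=0$. Put $A=\lambda xV$, take $K\to A$ as in $(d)$, and let $C$ be its cone. By $(c)$, the counit $\Theta A\simeq\lambda'xV\to V$ vanishes on $\Theta K$, so it factors through a map $\Theta C\to V$. Both $x$ and $w$ make this map invertible.\end{pf}

\subsection{The classification}

Let $\T$ be the category of triples $(X,W,a)$, where $X\in\Ctr$, $W\in\Dis$ and $a:X\to\Psi_0W$ is a morphism. Since $\Psi_0$ is left exact, $\T$ is abelian and the projections $x$ and $w$ to $\Ctr$ and $\Dis$ are exact. A normic system gives the triple
$$\Theta_0(A)=\big(\lp A,\ \li A,\ \lp A\to\lp\uG\li A\big).$$
Let $\Theta$ be the right derived functor of $\Theta_0$. It records the morphism $X_\infty\to R\Psi_0A_\infty$, whose completion is the first arrow of $\alpha_j(A)$. Let $\Z\subset D(\N)$ be the subcategory of negligible complexes.

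\begin{thm}\label{main} Let $\G$ be any profinite group. Suppose that $\N$ is the category of Mackey systems, or that $\G$ has no element of order $p$. Then
$$\Theta:D(\N)/\Z\longrightarrow\hD(\T)$$
is an equivalence if and only if $p^\infty\mid\#\G$.\end{thm}

\begin{pf} Suppose $p^\infty\mid\#\G$. We check the hypotheses of \ref{formal} for $\Theta:\hD(\N)\to\hD(\T)$, using \S\ref{completion} to pass adjunctions to $\hD$. We have $x\Theta=R\lp$ and $w\Theta=\li$. Their adjoints $\lambda=L\uH$ and $\rho=R\uG$ are fully faithful.

The exact functor $x$ has the left adjoint $X\mapsto(X,\Phi_0X,\text{unit})$. Evaluating it on K-projective complexes $P$ gives $\lambda'$, with $x\lambda'=\mathrm{id}$. The complex $\uH P$ is adapted by \ref{limits} $(ii)$. So $\Theta\lambda P\simeq\Theta_0\uH P$, which is $\lambda'P$ by \ref{induced}. This proves $(a)$.

Similarly $w$ has the right adjoint $W\mapsto(\Psi_0W,W,\mathrm{id})=\Theta_0\uG W$. Evaluating it on K-injective complexes gives $(b)$.

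The functor $w$ also has the exact left adjoint $W\mapsto(0,W,0)$. If $xU=0$ in $\hD(\Ctr)$, the counit $(0,wU,0)\to U$ is invertible in $\hD(\T)$. Then $\Hom(U,V)=\Hom(wU,wV)$, which gives $(c)$. Finally, $(d)$ is \ref{shrink} $(i)$.

Suppose instead that $v$ is bounded. Then $[m:n]$ is prime to $p$ for all $m\ge n$ once $n$ is large, and $j_{n,m}$ is split injective. If $p$ is invertible on $A_\infty$, it is then invertible on these $A_n$, and on $X_\infty$ by \ref{limits} $(i)$. So $(\Fp,0,0)$ is not in the essential image.\end{pf}

In finite virtual dimension the target is simply a category of morphisms.

\begin{cor}\label{arrows} In the situation of \ref{main}, suppose $p^\infty\mid\#\G$ and $\vcd_p\G<\infty$. Then $A\mapsto(X_\infty\to\Psi A_\infty)$ induces an equivalence $D(\N)/\Z\simeq\hD(\Mor(\Ctr))$.\end{cor}

\begin{pf} The functor is the first arrow of $a_j(A)$, for $A$ adapted. Apply \ref{formal} with $x$ the source and $w$ the target. Both $\lambda'$ and $\rho'$ send an object to its identity morphism. We have $\lambda=L\uH$, and $\rho=R\uG\circ\Phi$ by \ref{PhiPsi}. The values of $\lambda$ and $\rho$ are complexes of induced systems, which are sent to invertible arrows by \ref{standard}. This gives $(a)$ and $(b)$. Conditions $(c)$ and $(d)$ hold as before.\end{pf}

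\subsection{Systems of finite type}

From now on $\L$ is noetherian, $\vcd_p\G<\infty$ and $p^\infty\mid\#\G$. Every compact $p$-adic Lie group of positive dimension qualifies, with or without $p$-torsion. Let $\N$ be the category of Mackey systems. Let $\D_f\subset D^b(\N)$ consist of the complexes of finite type for which $X_\infty$ and $X^*_\infty$ have finitely generated cohomology over $\L$.

\begin{thm}\label{finite} The first arrow of $\alpha_j$ induces an equivalence
$$\D_f\big/\{A\in\D_f:\ X_\infty=X_\infty^*=0\}\ \simeq\ D^b(\Mor(\md)).$$\end{thm}

\begin{pf} Distinct closed subgroups $U$ give distinct left ideals $\ker(\L\to\Zp[[\G/U]])$. So $\G$ is topologically finitely generated, and $N$ is countable. Fix $n_0$ with $d=\cd_p\G_{n_0}<\infty$. For $m\ge n_0$, the noetherian ring $\Zp[[\G_m]]$ has global dimension at most $d+1$ \cite{Br}.

The category $\md$ is a Serre subcategory of $\Ctr$, and its projectives are projective in $\Ctr$. The same holds for the categories of morphisms. Their bounded derived categories consist of complete objects, so they are full subcategories of $\hD(\Ctr)$ and $\hD(\Mor(\Ctr))$. Likewise, the complexes of finite type form a full subcategory of $\hD(\N)$. For these $X_\infty$ is complete, so they are negligible exactly when $X_\infty=X^*_\infty=0$.

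\emph{Step 1: the finiteness condition.} Put $Y=(\Psi A_\infty)^\wedge$. By \ref{duals} and \ref{PhiPsi},
$$Y\simeq\RHom_\cts(X^*_\infty,\L),\qquad X^*_\infty\simeq\RHom_\Ctr(Y,\L).$$
We have $\Ext^q_\L(-,\L)\simeq\Ext^q_{\Zp[[\G_{n_0}]]}(-,\Zp[[\G_{n_0}]])=0$ for $q>d+1$. So $Y$ is bounded with finitely generated cohomology if and only if $X^*_\infty$ is.

\emph{Step 2: unbounded complexes.} Let $\D$ consist of the possibly unbounded complexes of finite type with $X_\infty$ and $Y$ in $D^b(\md)$. We claim that the data in the proof of \ref{arrows} restrict to $\D$, $\D'=D^b(\Mor(\md))$ and $\mathcal X=\mathcal W=D^b(\md)$. For $(d)$ this is \ref{shrink} $(ii)$. It remains to see that $\lambda P$ and $\rho P$ are of finite type for $P\in D^b(\md)$.

Take $P$ bounded above with finite free terms. Then $\lambda P=\uL\otimes_\L P$ is of finite type. For $m\ge n_0$, the cohomology of $(\lambda P)_m$ lies in a finite range independent of $m$. So $\Phi P$ is bounded, and $(\rho P)_m\simeq(\lambda P)_m$ by \ref{standard} and \ref{PhiPsi}. For arbitrary $n$, put $m=n\vee n_0$. Then $(\rho P)_n=R\G(\G_n/\G_m,(\rho P)_m)$ has finitely generated cohomology in each degree. The claim follows, and \ref{formal} gives $\D/(\D\cap\Z)\simeq\D'$.

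\emph{Step 3: truncation.} For $A$ of finite type, both limits commute with $H^q$. So $A$ is negligible if and only if every $H^q(A)$ is. For $A\in\D$, the complexes $X_\infty$ and $A_\infty\otimes^L\Fp$ are bounded, so $H^q(A)$ is negligible for large $|q|$. Hence $\tau_{\le b}A\to A$ and $A\to\tau_{\ge a}A$ have negligible cones for $a\ll0\ll b$. By the calculus of fractions, the quotient is unchanged if we restrict first to bounded above and then to bounded complexes. By Step 1, the bounded objects of $\D$ are those of $\D_f$.\end{pf}

\begin{rem}\rm Theorem \ref{main} and Corollary \ref{arrows} apply to all normic systems over any group allowed in \cite{V} with $p^\infty\mid\#\G$. Theorem \ref{finite} is proved only for Mackey systems. We also do not know whether \ref{main} holds for all normic systems when $\G$ has $p$-torsion. Along a tower, neither restriction arises.\end{rem}

\section{Applications}

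\subsection{The size of $\Delta_j$}

We keep the hypotheses of \ref{finite}.

\begin{cor}\label{size} $(i)$ Every distinguished triangle of $D^b(\md)$ is isomorphic to $\alpha_j(A)$ for some $A\in\D_f$. In particular, every object of $D^b(\md)$ is some $\Delta_j(A)$.

$(ii)$ For $A,B\in\D_f$, we have $\alpha_j(A)\simeq\alpha_j(B)$ if and only if there are morphisms $A\leftarrow A'\to B$ in $\D_f$ with negligible cones.

$(iii)$ Every pair formed by a finitely generated left and a finitely generated right $\L$-module is $(X_\infty,A_\infty^\vee)$ for some normic system of finite groups.\end{cor}

\begin{pf} Every morphism of $D^b(\md)$ is represented by a chain map of projective resolutions. An isomorphism between two such morphisms lifts to $D^b(\Mor(\md))$ by means of a mapping cylinder. So $(i)$ and $(ii)$ follow from \ref{finite}.

For $(iii)$, let $K\subset\uL$ be given by (\ref{K}) with $M=\C$. Each $K_s$ is a two-sided ideal of finite index, with $\li K=\C$ and $\lp K=0$. For $X\in\md$, the system $(\uL/K)\otimes_\L X$ consists of finite groups and has direct limit $0$. Its inverse limit is $X$, as a finite presentation of $X$ shows. Pontryagin duality exchanges the two limits and handles the second module. Take the direct sum of the two systems.\end{pf}

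\subsection{Controlled systems over $\mathbb Z_p^2$}

For $\G=\Zp$, the characteristic ideal of $\Delta_j(A)$ is trivial for systems of finite groups under the stabilization hypothesis of \cite[Prop.~5.22]{V}. Over $\mathbb Z_p^d$, Theorem 1 of \cite{LLTT} shows that $X_\infty$ and $A_\infty^\vee$ are pseudo-isomorphic, up to the usual involution, for pseudo-controlled systems satisfying one of three further conditions. A system with injective $j$ and surjective $k$ is called strongly controlled there, and is in particular pseudo-controlled. Even strong control alone is not enough.

\begin{prop}\label{example} Let $\G=\gamma^{\Zp}\times U$ with $U\simeq\Zp$, and $\G_n=\G^{p^n}$. There is a normic system of finite groups, with all $j_{n,m}$ injective and all $k_{m,n}$ surjective, such that
$$X_\infty\simeq(\L/(\gamma-1))^2,\qquad A_\infty^\vee\simeq\L/(\gamma-1).$$\end{prop}

\begin{pf} Put $\Sigma=\Zp[[U]]=\L/(\gamma-1)$, $\Sigma_n=\Zp[U/U^{p^n}]$ and $Q_n=\Sigma_n[1/p]$. The $Q_n$ form a normic system: $k$ is the projection, and $j_{n,m}$ is $p^{m-n}$ times multiplication by the norm element of $U^{p^n}/U^{p^m}$. The $p^n\Sigma_n$ form a subsystem. Division by $p^n$ identifies $Q_n/p^n\Sigma_n$ with the functions $U/U^{p^n}\to\Qp/\Zp$, and turns $j$ into inflation. So $j$ is injective on the quotient system, and its direct limit has dual $\Sigma$.

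In $\lp Q_n=\prod_{i\ge0}\Qp(\mu_{p^i})$, let $e$ be the idempotent supported on the even $i$. Put $X=\Sigma e\oplus\Sigma(1-e)$. A nonzero element of $\Sigma$ vanishes at only finitely many characters, so $X\simeq\Sigma^2$. Let $A_n$ be the image of $X$ in $Q_n/p^n\Sigma_n$, a finite group. Then $kA_m=A_n$ and $jA_n=\nu_{n,m}A_m\subset A_m$. So $A$ is a subsystem with surjective $k$ and injective $j$.

Since $1\in X$, the group $A_n$ contains all the $p^n$-torsion of $Q_n/p^n\Sigma_n$. Hence $A_\infty$ is the whole direct limit, and $A_\infty^\vee\simeq\Sigma$. The map $X\to\lp A_n$ is surjective by compactness, and injective because $\lp p^n\Sigma_n=0$.\end{pf}

\section{Appendix: systems without the double coset formula}

For a normic system $A$, let $Z(A)$ be the subsystem generated by the images of the maps
$$\delta_{s,n}=k_{s\vee n,n}\,j_{s,s\vee n}-j_{s\wedge n,n}\,k_{s,s\wedge n}.$$
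It is functorial in $A$, and $A/Z(A)$ is a Mackey system. Every morphism from $A$ to a Mackey system kills $Z(A)$.

\begin{lem}\label{junk} We have $\li Z(A)=0$. If $\G$ has no element of order $p$, then for each $n$ there is $r\ge n$, independent of $A$, such that $k_{r,n}$ kills $Z(A)_r$.\end{lem}

\begin{pf} The first claim holds because $A\to\uG(\li A)$ kills $Z(A)$.

Fix $n$. The elements of $\G\setminus\G_n$ that generate a pro-$p$ group form a compact set, and all have infinite order. So there is $r\ge n$ such that $g^{p^{2v(n)}}\notin\G_r$ for all such $g$. We claim that, for every $s$,
\begin{equation}\label{div}
[s\vee n:s]\ \text{ divides }\ [s\vee r:s\vee n]\ \text{ in }\Zp.
\end{equation}
This is clear if the first index is prime to $p$. Otherwise $\G_s$ contains one of these elements $g$. Then $[s\vee r:s]$ has valuation at least $2v(n)$, while $[s\vee n:s]$ has valuation at most $v(n)$.

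The axiom $jk=\nu$ gives $\delta_{s,n}k_{s\vee n,s}=(\nu_{s,s\vee n}-\nu_{s\wedge n,n})k_{s\vee n,n}=0$. Composing with $j_{s,s\vee n}$ gives $[s\vee n:s]\delta_{s,n}=0$. By (\ref{div}), the map $f_s=k_{s\vee r,n}j_{s,s\vee r}:A_s\to A_n^{\G_s}$ therefore satisfies
\begin{equation}\label{f}
f_s=[s\vee r:s\vee n]\,\theta_s,\qquad\text{where }\ \theta_s=j_{s\wedge n,n}k_{s,s\wedge n}.
\end{equation}

The modules $B_s=A_n^{\G_s}=\Hom_\G(\L_r^{\G_s},A_n)$ form a Mackey system, by transposition from $\uG(\L_r)$. By the formulas in the proof of \ref{yoshida}, its maps for $s\le t$ are $j=[t\vee r:s\vee r]$ and $k=\nu_{s\wedge r,t\wedge r}$.

We check that $f$ is a morphism $A\to B$. It commutes with $j$ by its definition. For $k$, we have $\theta_sk_{t,s}=\nu_{s\wedge n,t\wedge n}\theta_t$. On the image of $\theta_t$, which is fixed by $\G_{t\wedge n}$,
$$\nu_{s\wedge r,t\wedge r}=\frac{[t\wedge r:t\wedge n]}{[s\wedge r:s\wedge n]}\,\nu_{s\wedge n,t\wedge n}.$$
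Moreover $[s\vee r:s\vee n]\,[s\wedge r:s\wedge n]=[r:n]$, and likewise for $t$. With (\ref{f}) this gives $f_sk_{t,s}=\nu_{s\wedge r,t\wedge r}f_t$.

So $f$ kills $Z(A)$. Since $f_r=k_{r,n}$, the lemma follows.\end{pf}

\end{document}
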